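\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,geometry}
\hypersetup{colorlinks=true,allcolors=black}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Common splitting fields of cyclic algebras]{Common splitting fields of cyclic algebras over function fields of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $F$ be the function field of a surface over an algebraically closed field of characteristic $0$ or $p$. We construct $p+2$ cyclic algebras of degree $p$ over $F$ whose finite common splitting fields all have degree divisible by $p^2$. We then show that $p+2-\lfloor p/3\rfloor$ algebras, and $o(p)$ algebras as $p$ grows, can already fail to share a maximal subfield. The previous bounds, due to Chapman, were quadratic in $p$.
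\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}

Let $p$ be a prime and let $F$ be a field. If $F$ is a global field, then any finite set of central division algebras of degree $p$ over $F$ has a common maximal subfield. Recent work such as \cite{Be}, \cite{CT}, \cite{Ch1} and \cite{Ch2} studies how much of this property, known as \emph{linkage}, survives over other fields. We measure it as follows.

\begin{defn}
A \emph{common maximal subfield} of a set of central division $F$-algebras of degree $p$ is a field extension of $F$ of degree $p$ which embeds in each of them. Define $\mu_p(F)$ to be the least number of cyclic division algebras of degree $p$ over $F$ with no common maximal subfield. Define $\mu'_p(F)$ to be the least number of such algebras for which every finite extension of $F$ splitting all of them has degree divisible by $p^2$. Either number is $\infty$ if no such finite set exists. Since a maximal subfield is a splitting field, $\mu_p(F)\leq\mu'_p(F)$.

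A \emph{surface field} over an algebraically closed field $k$ is a finitely generated extension of $k$ of transcendence degree $2$.
\end{defn}

Any three quaternion division algebras over $\C(x,y)$ have a common maximal subfield. Answering a question of Becher \cite{Be}, Chapman and Tignol found four which do not (Theorem A of \cite{CT}), so $\mu_2(\C(x,y))=4$. The analogous problem in characteristic $2$ is treated in \cite{Ch1}. For odd $p$, the best bounds known to us are those of Chapman \cite{Ch2}:
$$
\mu_p(k(x,y))\leq
\begin{cases}
p^2&\text{if }\mathrm{char}(k)=0,\\
p^2-1&\text{if }\mathrm{char}(k)=p.
\end{cases}
$$
The bound $p^2$ is attained for $p=2$, and \cite{Ch2} leaves open how close these bounds are to the truth for odd $p$. Section 4 of loc.\ cit.\ singles out $p=3$, where any two algebras are known to be linked but the smallest known unlinked sets have $8$ or $9$ members.

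This paper shows that the quadratic bounds are not sharp for any odd prime. The first main theorem gives a linear bound, and does so for the larger invariant $\mu'_p$.

\begin{thm}[Corollary \ref{main1}]
Let $F$ be a surface field over an algebraically closed field of characteristic $0$ or $p$. Then $\mu'_p(F)\leq p+2$.
\end{thm}

In characteristic $p$, the proof uses a valuation with value group $\Z^2$. The values of norms from a common maximal subfield fill out a line in $\Fp^2$. One algebra forces the traces from this subfield to be small, after which each further algebra rules out one of the $p+1$ lines.

Since $p+2=4$ when $p=2$, one might expect $p+2$ to be the value of $\mu_p$. The second main theorem shows that this fails for every odd prime, and that $\mu_p$ does not even grow linearly.

\begin{thm}[Corollary \ref{main2}]
Let $F$ be as above. Then $\mu_p(F)\leq p+2-\lfloor p/3\rfloor$, and in particular $\mu_3(F)\leq4$. Moreover, as $p\to\infty$ we have, uniformly in $F$,
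$$
\mu_p(F)=O\left(p\,\frac{\log\log\log p}{\log\log p}\right).
$$
\end{thm}

The proof has three steps. We first show in Proposition \ref{equations} that an algebra which does not rule out a given line still imposes an equation on the power series expansion of a norm. We then arrange for the equations coming from different algebras to be inconsistent, so that the same algebras rule out many additional lines. Finally, Proposition \ref{lift} transfers both theorems to characteristic $0$.

We do not determine $\mu_p(F)$ exactly for any odd $p$. For $p=3$, our bound and the linkage of pairs recalled above show that $\mu_3(\C(x,y))$ is $3$ or $4$. We do not know whether $\mu_p(\C(x,y))$ is bounded independently of $p$.

\subsection{Attribution}

Comparing the value of an element with the value of its reduced trace goes back to Tignol's work on wild division algebras \cite{Ti}. Valuations of residue characteristic $p$, including Gauss extensions of the $p$-adic valuation, are applied to linkage in \cite{CT}, \cite{Ch1} and \cite{Ch2}, and Section \ref{norms} refines the approach of those papers. The lift in Proposition \ref{lift} is the standard deformation of Artin--Schreier extensions to Kummer extensions, as in \cite{SOS}. The construction in Lemma \ref{block} is a variant of the digit constructions familiar from the arithmetic Kakeya problem, see for example \cite{KT}.

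\section{Cyclic algebras and valuations}

We recall the facts that we need about division algebras and valued fields.

\begin{defn}
Let $\mathrm{char}(F)=p$, let $a\in F$ and let $b\in F^\times$. The cyclic algebra $[a,b)$ is the $F$-algebra generated by $i$ and $j$ subject to
$$
i^p-i=a,\qquad j^p=b,\qquad ji=(i+1)j.
$$
It is central simple of degree $p$, with basis $i^rj^s$ for $0\leq r,s\leq p-1$.
\end{defn}

We have $\Trd(i^rj^s)=0$ for $1\leq s\leq p-1$, and $\Trd(i^r)=\sum_{c\in\Fp}(i+c)^r$. The last sum is $0$ for $r<p-1$ and $-1$ for $r=p-1$. Therefore
\begin{equation}\label{trace}
\Trd\Big(\sum_{r,s}c_{rs}i^rj^s\Big)=-c_{p-1,0}.
\end{equation}
A field extension $L/F$ of degree $p$ splits a central division algebra $D$ of degree $p$ if and only if it embeds in $D$. In that case $\Trd$ and $\Nrd$ restrict to $\Tr_{L/F}$ and $N_{L/F}$, whether or not $L/F$ is separable. Every finite splitting field of $D$ has degree divisible by $p$. For these standard facts, see \cite{GS}.

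\begin{thm}[Wedderburn, see (16.9) of \cite{La}]\label{wedderburn}
Let $z$ be an element of a finite dimensional central division $F$-algebra $D$. Then the minimal polynomial of $z$ over $F$ factors in $D[X]$ as $(X-z_1)\cdots(X-z_n)$, where each $z_t$ is conjugate to $z$.
\end{thm}

\begin{thm}[Ostrowski, see Appendix A of \cite{TW}]\label{ostrowski}
Let $v$ be a valuation on $F$ and let $M/F$ be a finite extension. Let $e_t$ and $f_t$ be the ramification indices and residue degrees of the extensions of $v$ to $M$. Then $[M:F]=\sum_t d_te_tf_t$ for some positive integers $d_t$.
\end{thm}

\begin{lemma}\label{primetop}
Let $M/F$ be a finite extension whose degree is not divisible by $p^2$. Then there is a finite extension $F'/F$ of degree prime to $p$, and an extension $M'/F'$ of degree $1$ or $p$, such that $M$ embeds in $M'$ over $F$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the fixed field in $F^{\mathrm{sep}}$ of a Sylow pro-$p$ subgroup of the absolute Galois group. Then $M\otimes_F\Omega$ is a product of fields, each of $p$-power degree over $\Omega$. These degrees sum to $[M:F]$, so one of them is $1$ or $p$. The corresponding idempotent is defined over a finite subextension $F'$ of $\Omega$, and it cuts out the required factor $M'$ of $M\otimes_FF'$.
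\end{proof}

\section{Norms from a common maximal subfield}\label{norms}

The aim of this section is Corollary \ref{charp1}, the first main theorem in characteristic $p$. We approximate the reduced norm of $[a,b)$ by an additive map, and use this to compare two algebras which share a maximal subfield.

Throughout, $F$ is a field of characteristic $p$ with a valuation $v$ whose value group is $\Z^2$, ordered lexicographically. The first coordinate of $v$ is a discrete valuation, which we denote by $\ord$. For $f,g\in F^\times$, write $f\sim g$ if $\ord(f/g-1)>0$. This relation is compatible with multiplication and implies $v(f)=v(g)$. Since $\mathrm{char}(F)=p$, the relation $f^p\sim g^p$ implies $f\sim g$.

\subsection{Approximating the reduced norm}

\begin{defn}
A pair $a,b\in F^\times$ is \emph{admissible} if $\ord(a)<0$ and the classes of $v(a)$ and $v(b)$ form a basis of $\Z^2/p\Z^2=\Fp^2$. For such a pair, and for $z=\sum c_{rs}i^rj^s\in[a,b)$, define
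$$
\varphi(z):=\sum_{r,s=0}^{p-1}c_{rs}^p\,a^rb^s\in F.
$$
We call $c_{rs}^pa^rb^s$ the \emph{$(r,s)$ term} of $\varphi(z)$.
\end{defn}

The map $\varphi$ is additive, and $\varphi(cz)=c^p\varphi(z)$ for $c\in F$. The nonzero terms of $\varphi(z)$ have values in distinct classes modulo $p\Z^2$. Hence for $z\neq0$ we have $\varphi(z)\neq0$, and $v(\varphi(z))$ is the least value of a term. Taking first coordinates, the same holds for $\ord$.

\begin{lemma}\label{mult}
Let $a,b$ be admissible. For nonzero $z,z'\in[a,b)$, we have $zz'\neq0$ and $\varphi(zz')\sim\varphi(z)\varphi(z')$. In particular, $[a,b)$ is a division algebra.
\end{lemma}
\begin{proof}
Put $\Delta(z,z')=\varphi(zz')-\varphi(z)\varphi(z')$. We must show that
$$
\ord\Delta(z,z')>\ord\varphi(z)+\ord\varphi(z').
$$
The map $\Delta$ is biadditive, and $\Delta(cz,c'z')=(cc')^p\Delta(z,z')$ for $c,c'\in F$. Since $\ord\varphi(z)$ is the least order of a term, we may assume that $z=i^rj^s$ and $z'=i^{r'}j^{s'}$ are basis elements. Then $zz'=i^r(i+s)^{r'}j^{s+s'}$. For $0\leq t,u\leq2p-2$, the relations $i^p=i+a$ and $j^p=b$ give
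$$
\varphi(i^tj^u)=
\begin{cases}
a^tb^u&\text{if }t<p,\\
(a^t+a^{t-p+1})b^u&\text{if }t\geq p.
\end{cases}
$$
Therefore $\Delta(z,z')$ is an $\Fp$-linear combination of elements $a^tb^{s+s'}$ with $t<r+r'$. As $\ord(a)<0$, each of these has larger order than $a^{r+r'}b^{s+s'}=\varphi(z)\varphi(z')$.
\end{proof}

\begin{cor}\label{norm}
Let $a,b$ be admissible. Then $\Nrd(z)\sim\varphi(z)$ for every nonzero $z\in[a,b)$.
\end{cor}
\begin{proof}
If $z\in F$, both sides equal $z^p$. Otherwise $z$ has degree $p$ over $F$, and Theorem \ref{wedderburn} writes $\Nrd(z)$ as a product of $p$ conjugates of $z$. By Lemma \ref{mult}, $\varphi$ induces a homomorphism from $[a,b)^\times$ to the abelian group $F^\times/\!\sim$. Hence
$$
\Nrd(z)^p=\varphi(\Nrd(z))\sim\varphi(z)^p,
$$
and so $\Nrd(z)\sim\varphi(z)$.
\end{proof}

\begin{defn}
For an extension $L/F$ of degree $p$, let $\Lambda_L\subseteq\Fp^2$ be the subgroup consisting of the classes of $v(N_{L/F}(z))$ for $z\in L^\times$.
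\end{defn}

\begin{cor}\label{nonzero}
If $L$ is a maximal subfield of $[a,b)$ for an admissible pair $a,b$, then $\Lambda_L\neq0$.
\end{cor}
\begin{proof}
Choose $z\in L\setminus F$. After subtracting an element of $F$, we may assume that the $(0,0)$ term of $\varphi(z)$ vanishes. Every nonzero term then has value outside $p\Z^2$, and so $v(N_{L/F}(z))=v(\varphi(z))\notin p\Z^2$.
\end{proof}

\subsection{Comparing two algebras}

\begin{propn}\label{compare}
Let $a,b$ and $a_0,b_0$ be admissible pairs with $\ord(a_0)<\ord(a)$. Suppose that $L$ is a common maximal subfield of $[a,b)$ and $[a_0,b_0)$, and let $\varphi$ be the map attached to $a,b$. Then:
\begin{enumerate}
\item for every $z\in L^\times$, the $(p-1,0)$ term of $\varphi(z)$ has order strictly greater than $\ord\varphi(z)$,
\item the class of $v(a)$ does not lie in $\Lambda_L$.
\end{enumerate}
\end{propn}
\begin{proof}
By \eqref{trace}, the $(p-1,0)$ term of $\varphi(z)$ is $-\Tr_{L/F}(z)^pa^{p-1}$. The same formula in $[a_0,b_0)$, together with Corollary \ref{norm}, gives
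$$
\ord\big(\Tr_{L/F}(z)^pa_0^{p-1}\big)\geq\ord N_{L/F}(z).
$$
Since $\ord(a)>\ord(a_0)$, it follows that
$$
\ord\big(\Tr_{L/F}(z)^pa^{p-1}\big)>\ord N_{L/F}(z)=\ord\varphi(z),
$$
which proves (1).

If the class of $v(a)$ lay in the group $\Lambda_L$, there would be $z\in L^\times$ with $v(\varphi(z))\equiv(p-1)v(a)$ modulo $p\Z^2$. The term of least value in $\varphi(z)$ would then be the $(p-1,0)$ term, contradicting (1).
\end{proof}

\subsection{Splitting fields of degree not divisible by $p^2$}

Fix $x,y\in F$ with $v(x)=(0,1)$ and $v(y)=(1,0)$.

\begin{defn}\label{algebras}
Define
$$
A_0:=[y^{-p-1},x),\qquad A_\infty:=[xy^{-p},y),\qquad B_\alpha:=[x^\alpha y^{-1},x)\quad(0\leq\alpha\leq p-1).
$$
Each of these $p+2$ algebras is given by an admissible pair, and the first entry of $A_0$ has strictly smaller order than all the other first entries.
\end{defn}

\begin{thm}\label{index}
Every finite extension of $F$ which splits $A_0,A_\infty,B_0,\ldots,B_{p-1}$ has degree divisible by $p^2$.
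\end{thm}
\begin{proof}
Suppose not. By Lemma \ref{primetop}, there is an extension $F'/F$ of degree prime to $p$ and an extension $L/F'$ of degree $1$ or $p$ which splits all the algebras. By Theorem \ref{ostrowski}, $v$ has an extension to $F'$ whose value group $\Gamma$ contains $\Z^2$ with finite index prime to $p$. The ordered group $\Gamma$ is again isomorphic to $\Z^2$ with the lexicographic order, and its first coordinate restricts to a positive multiple of $\ord$ on $F$. Moreover, $\Fp^2\to\Gamma/p\Gamma$ is an isomorphism. All the pairs therefore remain admissible over $F'$, and the inequalities between the orders of their first entries are preserved.

By Lemma \ref{mult} the algebras remain division algebras over $F'$, so $[L:F']=p$ and $L$ is a common maximal subfield. Proposition \ref{compare}, applied over $F'$ with $[a_0,b_0)=A_0$, shows that $\Lambda_L$ contains neither $(0,1)$ nor any of the classes $(-1,\alpha)$. Every line in $\Fp^2$ contains one of these classes, so $\Lambda_L=0$. This contradicts Corollary \ref{nonzero}.
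\end{proof}

\begin{cor}\label{charp1}
Let $F$ be a surface field over an algebraically closed field $k$ of characteristic $p$. Then $\mu'_p(F)\leq p+2$.
\end{cor}
\begin{proof}
Choose regular parameters $x,y$ at a smooth closed point of a model of $F$. Completing at this point gives embeddings
$$
k(x,y)\subseteq F\subseteq k((x))((y)).
$$
For $f=\sum_{m\geq m_0}f_m(x)y^m$ with $f_{m_0}\neq0$, put $v(f)=(m_0,\ord_xf_{m_0})$. This is a valuation on $F$ with $v(x)=(0,1)$ and $v(y)=(1,0)$, so Theorem \ref{index} applies.
\end{proof}

\section{Reducing the number of algebras}

Until subsection \ref{lifting}, let $F$ be a surface field over an algebraically closed field $k$ of characteristic $p$. We keep the embedding $F\subseteq k((x))((y))$ and the valuation $v$ from the proof of Corollary \ref{charp1}, and we identify $\Fp$ with $\{0,\ldots,p-1\}$.

Theorem \ref{index} used only part (2) of Proposition \ref{compare}. In this section we use part (1) to replace the $p$ algebras $B_\alpha$ by a smaller set.

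\subsection{Equations satisfied by a norm}

\begin{lemma}\label{noexponent}
In the situation of Proposition \ref{compare}, suppose that $b=x$. Let $z\in L^\times$ satisfy $aN_{L/F}(z)=f(x)+O(y)$, where $f\in k((x))^\times$. Then $f$ contains no monomial whose exponent is divisible by $p$.
\end{lemma}
\begin{proof}
Write $z=\sum c_{rs}i^rj^s$ in $[a,x)$. By Corollary \ref{norm},
$$
a\varphi(z)=\sum_{r,s}c_{rs}^pa^{r+1}x^s=f(x)+O(y),
$$
and every summand has nonnegative order. Since $a,x$ is admissible, $\ord(a)$ is prime to $p$. A summand of order $0$ must therefore have $r=p-1$, and by Proposition \ref{compare}(1) it has $s\neq0$. Such a summand equals $(c_{p-1,s}\,a)^px^s$. Reducing modulo $y$, we obtain $f=\sum_{s=1}^{p-1}e_s^px^s$ for some $e_s\in k((x))$, as required.
\end{proof}

\begin{defn}
Let $\ell:\Fp\to\Fp$ be a nonconstant affine function. Write $\ell(s)=-\alpha-ns$ with $0\leq\alpha\leq p-1$ and $1\leq n\leq p-1$, and put $n(\ell):=n$. For $g\in1+xk[x]$, define
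$$
A(\ell,g):=[x^\alpha y^{-n}g,\,x).
$$
This algebra is given by an admissible pair, and its first entry has larger order than that of $A_0$.
\end{defn}

\begin{propn}\label{equations}
Let $L$ be a common maximal subfield of $A_0$ and $A_\infty$. Then there exist $s\in\Fp$ and $U=1+c_1x+c_2x^2+\cdots\in k[[x]]$ with the following property. Whenever $L$ embeds in $A(\ell,g)$, the coefficient of $x^{\ell(s)}$ in $gU^{n(\ell)}$ is zero. In particular, $\ell(s)\neq0$.
\end{propn}
\begin{proof}
By Corollary \ref{nonzero} and Proposition \ref{compare}, the group $\Lambda_L$ is nonzero and does not contain $(0,1)$. It therefore contains $(1,s)$ for some $s$. Multiplying an element of $L^\times$ by a monomial in $x,y$ changes the value of its norm by an arbitrary element of $p\Z^2$. So there is $z\in L^\times$ with $v(N_{L/F}(z))=(1,s)$, and we may write
$$
N_{L/F}(z)=y\,\big(cx^sU+O(y)\big),\qquad c\in k^\times,\quad U\in1+xk[[x]].
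$$
Suppose that $L$ embeds in $A(\ell,g)=[a,x)$, where $a=x^\alpha y^{-n}g$. Then
$$
aN_{L/F}(z^n)=c^nx^{\alpha+ns}gU^n+O(y).
$$
The integer $\alpha+ns+\ell(s)$ is divisible by $p$, so the first claim follows from Lemma \ref{noexponent}. The second follows because $gU^n$ has constant term $1$.
\end{proof}

\subsection{Excluding three residues with two algebras}

Proposition \ref{equations} shows that $A(\ell,g)$ excludes the zero of $\ell$ as a value of $s$. Two suitable algebras together exclude a third value.

\begin{lemma}\label{three}
Let $p\geq3$ and $\sigma\in\Fp$, and put $\ell(t)=t-\sigma$ and $\ell'(t)=\sigma+2-t$. Let $L$ and $s$ be as in Proposition \ref{equations}. If $L$ embeds in both $A(\ell,1+x)$ and $A(\ell',1)$, then $s\notin\{\sigma,\sigma+1,\sigma+2\}$.
\end{lemma}
\begin{proof}
The values $\sigma$ and $\sigma+2$ are the zeros of $\ell$ and $\ell'$. Suppose that $s=\sigma+1$, so that $\ell(s)=\ell'(s)=1$. We have $n(\ell)=p-1$ and $n(\ell')=1$, so the coefficient of $x$ vanishes in both $(1+x)U^{p-1}$ and $U$. These coefficients are $1-c_1$ and $c_1$, which is a contradiction.
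\end{proof}

\begin{cor}\label{charp2}
We have $\mu_p(F)\leq p+2-\lfloor p/3\rfloor$.
\end{cor}
\begin{proof}
Write $p=3q+r$ with $0\leq r\leq2$, and partition $\Fp$ into $q$ triples of consecutive residues and $r$ single residues. For each triple take the two algebras of Lemma \ref{three}. For each single residue take an algebra $A(\ell,1)$ such that $\ell$ vanishes there. Together with $A_0$ and $A_\infty$, this gives $2q+r+2=p+2-q$ algebras. They have no common maximal subfield, since every value of $s$ in Proposition \ref{equations} is excluded.
\end{proof}

\begin{example}\label{cubic}
For $p=3$, taking $\sigma=0$ shows that the four division algebras
$$
[y^{-4},x),\qquad[xy^{-3},y),\qquad[(1+x)y^{-2},x),\qquad[xy^{-1},x)
$$
have no common maximal subfield.
\end{example}

\subsection{A sublinear bound}

Lemma \ref{three} imposes two equations on the single unknown $c_1$. More generally, we can impose $h+1$ equations on $c_1,\ldots,c_h$.

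\begin{defn}
Let $\ell_1,\ldots,\ell_m$ be nonconstant affine functions on $\Fp$, with repetitions allowed. We say that this family \emph{covers} $s\in\Fp$ if there is $h\in\{0,\ldots,p-1\}$ such that $\ell_t(s)=h$ for at least $h+1$ indices $t$.
\end{defn}

\begin{propn}\label{cover}
If $\ell_1,\ldots,\ell_m$ covers every element of $\Fp$, then $\mu_p(F)\leq m+2$.
\end{propn}
\begin{proof}
Put $g_t=1+\sum_{e=1}^{p-1}\beta_{t,e}x^e$, and let $P$ be the affine space over $k$ with coordinates $\beta_{t,e}$. For each $s\in\Fp$, choose $h=h_s$ and a set $I_s$ of $h+1$ indices $t$ with $\ell_t(s)=h$.

Suppose that $h\geq1$. Let $W_s\subseteq P\times\mathbb{A}^h$ be the locus of points $(\beta,c_1,\ldots,c_h)$ at which the coefficient of $x^h$ in
$$
g_t\cdot(1+c_1x+\cdots+c_hx^h)^{n(\ell_t)}
$$
vanishes for every $t\in I_s$. The equation indexed by $t$ expresses $\beta_{t,h}$ as a polynomial in $\beta_{t,1},\ldots,\beta_{t,h-1}$ and $c_1,\ldots,c_h$. Hence $W_s$ is an affine space of dimension $\dim P+h-(h+1)<\dim P$, and its image in $P$ is not Zariski dense. Since $k$ is infinite, we may choose $\beta\in P(k)$ outside these finitely many images.

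Suppose that $A_0$, $A_\infty$ and the $A(\ell_t,g_t)$ have a common maximal subfield, and take $s$ and $U$ as in Proposition \ref{equations}. No $\ell_t$ vanishes at $s$, so $h_s\geq1$. The same proposition then gives $(\beta,c_1,\ldots,c_{h_s})\in W_s(k)$, contradicting the choice of $\beta$.
\end{proof}

It remains to construct small covering families. For an integer $V\geq1$, put
$$
B=2V^2+1,\qquad T=(V+1)!,\qquad H=1+\frac12+\cdots+\frac1{V+1}.
$$

\begin{lemma}\label{block}
If $p>B^{V+1}$, there is a family of $T$ nonconstant affine functions which covers a subset of $\Fp$ of size $TH$.
\end{lemma}
\begin{proof}
Consider the $T$ tuples of integers $\nu=(\nu_1,\ldots,\nu_V)$ with $0\leq\nu_e\leq e$, and define
$$
s_\nu(h):=h+\sum_{e=1}^V\nu_e(h-e)B^e.
$$
This is an affine function of $h$. Its slope $1+\sum_e\nu_eB^e$ lies strictly between $0$ and $p$, so it induces a bijection of $\Fp$. Let $\ell_\nu$ be the inverse bijection, which is again affine.

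Let $0\leq h\leq V$. The digits $h$ and $\nu_e(h-e)$ have absolute value at most $V^2=(B-1)/2$. Expansions in base $B$ with such digits are unique, and $|s_\nu(h)|<B^{V+1}/2<p/2$. Therefore, for $0\leq h,h'\leq V$, we have $s_\nu(h)\equiv s_{\nu'}(h')\pmod p$ if and only if $h=h'$ and $\nu_e=\nu'_e$ for all $e\neq h$.

For fixed $h$, there are thus $T/(h+1)$ residues of the form $s_\nu(h)$. At each of them exactly $h+1$ of the functions $\ell_\nu$ take the value $h$, so each is covered. Different values of $h$ give disjoint sets of residues, and summing over $h$ gives the result.
\end{proof}

\begin{lemma}\label{translates}
If $p>B^{V+1}$, then all of $\Fp$ is covered by a family of at most $p(1+\log H)/H+T$ functions.
\end{lemma}
\begin{proof}
We use the standard greedy argument for covering by translates. Let $S$ be the set of size $TH$ from Lemma \ref{block}. Translating the argument of each function shows that any translate $S+\tau$ is covered by a family of $T$ functions. Enlarging a family does not shrink the set that it covers.

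For $R\subseteq\Fp$, the average of $|R\cap(S+\tau)|$ over $\tau\in\Fp$ is $|R|TH/p$. We can therefore choose $q$ translates of $S$, one at a time, whose union omits at most $p(1-TH/p)^q$ residues. For $q=\lceil p\log H/(TH)\rceil$, this number is at most $p/H$. Cover each omitted residue by one function which vanishes there. The number of functions used is at most
$$
qT+\frac pH\leq\frac{p(1+\log H)}H+T.
$$
\end{proof}

\begin{cor}\label{charp3}
As $p\to\infty$, we have $\mu_p(F)=O(p\log\log\log p/\log\log p)$, with an absolute implied constant.
\end{cor}
\begin{proof}
Take $V=\lfloor\sqrt{\log p}\rfloor$. Then $T\leq B^{V+1}=p^{o(1)}$ and $H=\frac12\log\log p+O(1)$. For large $p$, the result follows from Lemma \ref{translates} and Proposition \ref{cover}.
\end{proof}

\subsection{From characteristic $p$ to characteristic $0$}\label{lifting}

\begin{propn}\label{lift}
Let $F$ be a surface field over an algebraically closed field $k$ of characteristic $0$. Then there is a surface field $E$ over an algebraically closed field of characteristic $p$ with the following property. For any division algebras $[a_t,b_t)$ over $E$, where $1\leq t\leq m$, there are cyclic division algebras $D_1,\ldots,D_m$ of degree $p$ over $F$ such that:
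\begin{enumerate}
\item if the $[a_t,b_t)$ have no common maximal subfield, then neither do the $D_t$,
\item if every finite common splitting field of the $[a_t,b_t)$ has degree divisible by $p^2$, then the same holds for the $D_t$.
\end{enumerate}
\end{propn}
\begin{proof}
Extend the $p$-adic valuation of $\Q$ to $k$. Its residue field $\kappa$ is algebraically closed of characteristic $p$. Choose a transcendence basis $X,Y$ of $F/k$, take the Gauss extension to $k(X,Y)$, and extend it to a valuation $w$ on $F$. The residue field $E$ of $w$ is finite over $\kappa(X,Y)$, so it is a surface field over $\kappa$. Let $\mathcal O$ be the valuation ring of $w$.

Let $\zeta\in k$ be a primitive $p$th root of unity, and put $\lambda=\zeta-1$. The polynomial
$$
Q(Z):=\frac{(1+\lambda Z)^p-1}{\lambda^p}\in\Z[\zeta][Z]
$$
is monic and congruent to $Z^p-Z$ modulo $\lambda$. Choose lifts $\tilde a_t,\tilde b_t\in\mathcal O^\times$ of $a_t,b_t$. The algebra $\mathcal O[Z]/(Q(Z)-\tilde a_t)$ has the automorphism $Z\mapsto1+\zeta Z$ of order $p$, which reduces to $Z\mapsto Z+1$. Let $\mathcal D_t$ be the cyclic $\mathcal O$-algebra formed from this automorphism and $\tilde b_t$. It is free of rank $p^2$ with reduction $[a_t,b_t)$, so it is an Azumaya algebra. Its generic fibre $D_t$ is the symbol algebra $(1+\lambda^p\tilde a_t,\tilde b_t)$ of degree $p$ over $F$.

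Let $M/F$ be a finite extension which splits $D_t$, and let $\mathcal O'$ be the valuation ring of any extension of $w$ to $M$. We claim that the residue field of $\mathcal O'$ splits $[a_t,b_t)$. Indeed, $\mathcal D_t\otimes\mathcal O'$ acts on $M^p$. The submodule generated by a nonzero vector is finitely generated and torsion free over $\mathcal O'$, and it spans $M^p$, so it is free of rank $p$. This gives a homomorphism $\mathcal D_t\otimes\mathcal O'\to\mathrm{M}_p(\mathcal O')$. Its reduction is a homomorphism between central simple algebras of degree $p$, hence an isomorphism, which proves the claim.

By Theorem \ref{ostrowski}, $[M:F]$ is a sum of positive multiples of the residue degrees. The claim shows that each residue degree is divisible by $p$, so $D_t$ is not split and is therefore a division algebra. Now let $M$ split all the $D_t$, so that each residue field splits all the $[a_t,b_t)$. If $[M:F]=p$, then there is a residue field of degree exactly $p$ over $E$, which proves (1). Under the hypothesis of (2), every residue degree is divisible by $p^2$, and hence so is $[M:F]$.
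\end{proof}

\begin{example}
Let $\zeta=e^{2\pi\sqrt{-1}/3}$ and $\lambda=\zeta-1$. Lifting Example \ref{cubic} shows that the degree $3$ symbol algebras
$$
\left(1+\frac{\lambda^3}{y^4},\,x\right),\qquad
\left(1+\frac{\lambda^3x}{y^3},\,y\right),\qquad
\left(1+\frac{\lambda^3(1+x)}{y^2},\,x\right),\qquad
\left(1+\frac{\lambda^3x}{y},\,x\right)
$$
over $\C(x,y)$ have no common maximal subfield.
\end{example}

\begin{cor}\label{main1}
Let $F$ be a surface field over an algebraically closed field of characteristic $0$ or $p$. Then $\mu'_p(F)\leq p+2$.
\end{cor}
\begin{proof}
In characteristic $p$ this is Corollary \ref{charp1}. In characteristic $0$, apply Proposition \ref{lift}(2) to the algebras of Definition \ref{algebras} over $E$.
\end{proof}

\begin{cor}\label{main2}
Let $F$ be a surface field over an algebraically closed field of characteristic $0$ or $p$. Then $\mu_p(F)\leq p+2-\lfloor p/3\rfloor$. Moreover, as $p\to\infty$ we have, uniformly in $F$,
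$$
\mu_p(F)=O\left(p\,\frac{\log\log\log p}{\log\log p}\right).
$$
\end{cor}
\begin{proof}
In characteristic $p$ these are Corollaries \ref{charp2} and \ref{charp3}. All the algebras used in their proofs have the form $[a,b)$, so Proposition \ref{lift}(1) gives the same bounds in characteristic $0$.
\end{proof}

\end{document}
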